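\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[a4paper,margin=24mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Co}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Invertibility of positive elements in Banach lattice algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huijsmans asked whether $\R$ is the only unital Banach lattice algebra in which all nonzero positive elements are invertible. We show that the answer is negative. The Banach lattice $\ell_{1}$, with its usual norm and order, can be made into a commutative unital Banach lattice algebra in which the spectrum of every element is a single point, the sum of its coordinates. Counterexamples also exist on renormings of $c_{0}$ and of $\ell_{p}$, for $1<p\le\infty$.

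The multiplication comes from a sequence of polynomials with nonnegative linearization coefficients, which we obtain by gluing together polynomials of Faber type associated with smaller and smaller scales.\medskip

MSC2020 06F25, 30C10, 43A62, 46B42, 46J05.
\end{abstract}

\section{Introduction}

A \emph{Banach lattice algebra} is a real Banach lattice which is also a Banach algebra, and in which products of positive elements are positive. We call it \emph{unital} if it has an identity of norm one.\footnote{Spectra and characters always refer to the complexification. We write $a>0$ if $a\ge 0$ and $a\ne 0$.} For a survey of these algebras see \cite{Wic}. This article is concerned with a version of the Gelfand--Mazur theorem in which invertibility is only required on the positive cone.\medskip

Huijsmans \cite{Hui} proved that an Archimedean lattice-ordered algebra with a positive identity is isomorphic to $\R$ if every $a>0$ has a \emph{positive} inverse. He asked whether positivity of the inverses is needed in the Banach setting: if every $a>0$ in a unital Banach lattice algebra is invertible, must the algebra be isomorphic to $\R$? Scheffold gave an affirmative answer for the algebras of type $1$. Very recently an affirmative answer for normed lattice-ordered algebras of type $2$ was obtained in \cite{Typ}, to which we refer for these classes and for the history of the problem.

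We show in Theorem \ref{main} that in general the answer is negative. Our example is commutative, it is generated by one element together with the identity, and its underlying Banach lattice is $\ell_{1}$. It has exactly one character, and this character is strictly positive. In Corollary \ref{lp} the example is transferred to $c_{0}$ and to all $\ell_{p}$, so the answer stays negative for reflexive algebras and for algebras with a strong unit. On the other hand, it becomes affirmative if the inverses satisfy a uniform bound (Proposition \ref{uniform}).

The algebra is built from a basis of $\R[x]$ with nonnegative linearization coefficients. For orthogonal polynomials this is the construction of polynomial hypergroups, see \cite{Las} and \cite{Szw}. It cannot give what we need, because there every point in the support of the orthogonality measure defines a character. We use Faber polynomials instead, relying on the observation of Schur \cite{Sch} that Grunsky coefficients are given by polynomials with nonnegative coefficients. The necessary facts are collected in Section \ref{s2}. In Section \ref{s3} we give conditions under which a sequence of such bases can be glued without losing positivity (Proposition \ref{glue}), and in Section \ref{s4} we produce explicit functions which satisfy them (Proposition \ref{verify}).\medskip

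Let us describe the passage from polynomials to algebras. Suppose that $\left(e_{l}\right)_{l\ge0}$ are real polynomials with $\deg e_{l}=l$ and $e_{l}(0)=1$, and that
\begin{equation}\label{lin}
e_{j}e_{k}=\sum_{l=0}^{j+k}c_{jk}^{l}e_{l},\qquad\mbox{where all } c_{jk}^{l}\ge 0.
\end{equation}
Evaluation at $0$ gives $\sum_{l}c_{jk}^{l}=1$. Hence, for $\rho\ge1$ the norm $\left\|\sum a_{l}e_{l}\right\|_{(\rho)}:=\sum\rho^{l}|a_{l}|$ on $\R[x]$ is submultiplicative. The completion $A_{\rho}$ is a weighted $\ell_{1}$-space. With the coordinatewise order it is a commutative unital Banach lattice algebra with identity $e_{0}$, and $\chi(a):=\sum a_{l}$ is a character on it. Any character $\psi$ of $A_{\rho}$ is determined by $\lambda:=\psi(x)\in\C$, and since characters are contractive,
\begin{equation}\label{char}
|e_{l}(\lambda)|\le\rho^{l},\qquad\mbox{for every } l\ge 0.
\end{equation}
Our goal is to arrange that \eqref{lin} holds and \eqref{char} fails for every $\lambda\ne0$.

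\section{Polynomial parts of Laurent series}\label{s2}

Let $\K$ be the field of germs at infinity of meromorphic functions of $x$ with real Laurent coefficients. The \emph{degree} of $G\in\K$ is the largest exponent in its Laurent series, with $\deg 0=-\infty$. The \emph{polynomial part} $[G]$ is the unique polynomial such that
$$R(G):=[G]-G$$
has negative degree. Note the sign in this definition.

A \emph{coordinate} is an element $w\in\K$ of degree one with positive leading coefficient. Every $G\in\K$ has a unique expansion $G=\sum_{i\le\deg G}g_{i}w^{i}$, and we call the real numbers $g_{i}$ the \emph{$w$-coefficients} of $G$. We write $G\succeq_{w}0$ if all of them are nonnegative. This property is preserved by sums and products. If the degrees of the terms of a series tend to $-\infty$, then only finitely many terms contribute to the polynomial part or to a given coefficient, and so such series can be treated termwise.

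The coefficients $g_{l}$ with $l\ge0$ depend only on $[G]$, and we have
\begin{equation}\label{parts}
[G]=\sum_{l\ge0}g_{l}\left(w^{l}+R(w^{l})\right),\qquad R(G)=\sum_{l\ge1}g_{l}R(w^{l})-\sum_{i\ge1}g_{-i}w^{-i}.
\end{equation}
The polynomials $[w^{l}]$ are the \emph{Faber polynomials} of $w$, and the $w$-coefficients of $R(w^{l})$ are, up to normalization, the \emph{Grunsky coefficients}. Define the numbers $\beta_{i}(w)$ by
$$x=\gamma\Big(w+\sum_{i\ge0}\beta_{i}(w)w^{-i}\Big),\qquad\mbox{where }\gamma>0.$$
The next lemma is classical (see \cite{Sch} and \cite[Section 3.1]{Pom}). We include the computation because we need the explicit lower bound.

\begin{lemma}\label{schur}
Assume that $\beta_{i}(w)\ge0$, for all $i\ge1$. Then for every $l\ge1$ we have $R(w^{l})=\sum_{i\ge1}\gamma_{li}w^{-i}$, where $\gamma_{li}\ge l\beta_{l+i-1}(w)\ge0$.
\end{lemma}
\begin{proof}
Write $x=\Psi(w)$. By Cauchy's formula, $[w^{l}](x)$ is the integral of $\frac{1}{2\pi\mathrm{i}}\frac{w(\xi)^{l}}{\xi-x}\,d\xi$ over a large circle. The substitution $\xi=\Psi(\zeta)$ shows that
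$$\frac{\Psi'(\zeta)}{\Psi(\zeta)-x}=\sum_{l\ge0}[w^{l}](x)\,\zeta^{-l-1},$$
for large $\zeta$. On the other hand, $\frac{\Psi(\zeta)-\Psi(w)}{\zeta-w}=\gamma(1-D)$, where $D:=\sum_{l,i\ge1}\beta_{l+i-1}(w)\zeta^{-l}w^{-i}$. Taking the logarithmic derivative in $\zeta$ we get
$$\sum_{l\ge1}R(w^{l})\zeta^{-l-1}=\frac{\Psi'(\zeta)}{\Psi(\zeta)-\Psi(w)}-\frac{1}{\zeta-w}=\left(-\partial_{\zeta}D\right)\left(1+D+D^{2}+\dots\right).$$
Both $D$ and $-\partial_{\zeta}D=\sum_{l,i\ge1}l\beta_{l+i-1}(w)\zeta^{-l-1}w^{-i}$ have nonnegative coefficients, and the claim follows.
\end{proof}

We also need $R(G)\succeq_{w}0$ for some series $G$ other than the powers of $w$. In view of \eqref{parts} this requires an upper bound for $g_{-i}$. The following is a crude case of the ``one big jump'' principle for random walks with heavy tails (cf. \cite{DDS}).

\begin{lemma}\label{jump}
Let $q(y)=\sum_{i\ge0}q_{i}y^{i}$ and $K>0$ be such that
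\begin{equation}\label{prob}
q_{i}\ge0,\qquad\sum_{i\ge0}q_{i}=1,\qquad\sum_{i\ge0}iq_{i}\le\frac{1}{12},\qquad q_{i}\le Ki^{-5/2}\ \mbox{ for } i\ge3.
\end{equation}
If $n\in\N$ and $Kn\ge6$, then for every $h\ge1$ the coefficient of $y^{n+h}$ in $q^{n}$ is at most $6Knh^{-5/2}$.
\end{lemma}
\begin{proof}
Let $q^{(m)}_{i}$ be the coefficients of $q^{m}$, and let $B_{h}:=6Knh^{-5/2}$. We prove by induction on $m=0,\dots,n$ that $q^{(m)}_{n+h}\le B_{h}$, for all $h\ge1$. This is obvious for $m=0$. It is also obvious for $h\le4$, since then $B_{h}\ge1$. Let $m\ge1$ and $h\ge5$. From $(q^{m})'=mq'q^{m-1}$ we get
$$q^{(m)}_{n+h}=\frac{m}{n+h}\sum_{i=1}^{n+h}iq_{i}\,q^{(m-1)}_{n+h-i}.$$
If $i\le\frac h2$, then $q^{(m-1)}_{n+h-i}\le2^{5/2}B_{h}\le6B_{h}$. If $i>\frac h2$, then $i\ge3$, and so $iq_{i}\le2^{3/2}Kh^{-3/2}\le3Kh^{-3/2}$. As the coefficients of $q^{m-1}$ add up to $1$, it follows that
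$$q^{(m)}_{n+h}\le\frac{n}{n+h}\left(\frac{6B_{h}}{12}+3Kh^{-3/2}\right)\le\frac{B_{h}}{2}+3Knh^{-5/2}=B_{h}.\qedhere$$
\end{proof}

\begin{proposition}\label{tail}
Let $q$, $K$ and $n$ be as in Lemma \ref{jump}, and let $w$ be a coordinate such that $\beta_{i}(w)\ge72Ki^{-5/2}$, for all $i\ge1$. Then for every $k\ge2n$ the series $G:=w^{k}q(1/w)^{n}$ satisfies $R(G)\succeq_{w}0$.
\end{proposition}
\begin{proof}
The $w$-coefficients of $G$ are $g_{l}=q^{(n)}_{k-l}\ge0$. The probability distribution $q^{(n)}$ has mean at most $\frac{n}{12}\le\frac{k}{24}$, and so Markov's inequality gives $\sum_{k/2\le l\le k}g_{l}\ge\frac12$. Fix $i\ge1$. By Lemma \ref{schur},
$$\sum_{l\ge1}g_{l}\gamma_{li}\ge\frac12\cdot\frac k2\cdot72K(k+i)^{-5/2}=18Kk(k+i)^{-5/2}.$$
Since $n\le\frac k2$, Lemma \ref{jump} yields $g_{-i}\le6Kn(k+i-n)^{-5/2}\le18Kk(k+i)^{-5/2}$. The result now follows from \eqref{parts}.
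\end{proof}

\section{Gluing bases of Faber type}\label{s3}

In this section $\left(w_{r}\right)_{r\ge0}$ are coordinates and $0=n_{0}<n_{1}<\dots$ are integers with $n_{r+1}\ge2n_{r}$. We write $\succeq_{r}$ for $\succeq_{w_{r}}$ and put $I_{r}:=\left\{n_{r},\dots,n_{r+1}\right\}$, so that neighboring blocks share an endpoint. Define $P_{k}\in\K$ and $p_{k}\in\R[x]$ by
\begin{equation}\label{basis}
P_{0}:=1,\qquad P_{k}:=P_{n_{r}}w_{r}^{k-n_{r}}\ \mbox{ for } k\in I_{r},\qquad p_{k}:=[P_{k}].
\end{equation}
Clearly, $\deg p_{k}=k$, and so these polynomials form a basis of $\R[x]$.

\begin{proposition}\label{glue}
Let $\kappa>0$. Assume that $w_{0}\succeq_{1}0$, and that the following conditions hold for every $r\ge0$:
\begin{itemize}
\item[(i)] $\beta_{i}(w_{r})\ge0$, for all $i\ge1$, and $\beta_{1}(w_{r})\ge\kappa$;
\item[(ii)] $w_{r+1}^{-1}\succeq_{r}0$;
\item[(iii)] $w_{r}+\kappa w_{r}^{-1}\succeq_{r+1}0$;
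\item[(iv)] $\left(1-\kappa w_{r+1}^{-2}\right)G\succeq_{r+1}0$, for $G=P_{n_{r+1}}$ and for all $G=w_{r}^{m}$ with $m\ge2$;
\item[(v)] $R(P_{k})\succeq_{r}0$, for all $k\in I_{r}$.
\end{itemize}
Then every product $p_{j}p_{k}$ is a linear combination of the polynomials $p_{l}$ with nonnegative coefficients. Moreover, $p_{j}\succeq_{r}0$, whenever $j\le n_{r+1}$.
\end{proposition}
\begin{proof}
Let $\Co$ be the set of all $G\in\K$ such that $[G]$ is a nonnegative combination of the polynomials $p_{l}$. This is a convex cone which contains every $P_{l}$ and every series of negative degree. Multiplying by $\sum_{i\ge0}\kappa^{i}w_{r+1}^{-2i}$ we see that each $G$ in (iv) satisfies $G\succeq_{r+1}0$.\medskip

\emph{Claim 1. If $k\in I_{r}$, $G\succeq_{r}0$ and $\deg G\le n_{r+1}-k$, then $P_{k}G\in\Co$.}

We use induction on $r$. It is enough to consider $G=w_{r}^{i}$, where $k+i\le n_{r+1}$. If $k+i\ge n_{r}$, then $P_{k}G=P_{k+i}$. Otherwise $P_{k}G=P_{n_{r}}w_{r}^{-m}$, for some $m\ge1$. If $r=0$, this series has negative degree. If $r\ge1$, then $w_{r}^{-m}\succeq_{r-1}0$ by (ii), and the induction hypothesis applies, because $n_{r}\in I_{r-1}$.\medskip

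\emph{Claim 2. If $j\le n_{r+1}$, then $p_{j}\succeq_{r}0$. If also $r\ge1$, then the $w_{r}$-coefficients of $p_{j}$ satisfy $g_{l}\ge\kappa g_{l+2}$, for all $l\ge-1$.}

For $r=0$ we have $p_{j}=w_{0}^{j}+R(w_{0}^{j})$, and so the claim follows from (i) and Lemma \ref{schur}. Let $r\ge1$ and assume the claim for $r-1$. Call a series \emph{good} if its $w_{r}$-coefficients satisfy $g_{l}\ge\kappa g_{l+2}$, for all $l\ge0$. Since $g_{l}=0$ for large $l$, this implies $g_{l}\ge0$, for all $l\ge0$. Good series form a convex cone, and goodness depends only on the polynomial part.

If $j\in I_{r}$, then $\left(1-\kappa w_{r}^{-2}\right)P_{j}\succeq_{r}0$ by (iv) and \eqref{basis}, and so $p_{j}$ is good. If $j<n_{r}$, then by the induction hypothesis $p_{j}$ is the polynomial part of a nonnegative combination of the powers $w_{r-1}^{m}$, where $m\ge0$. These powers are good: for $m=0$ this is trivial, for $m=1$ it follows from (iii), since $w_{r-1}^{-1}$ has negative degree, and for $m\ge2$ it follows from (iv). Hence, $p_{j}$ is good in both cases. Now \eqref{parts} gives $p_{j}=\sum_{l\ge0}g_{l}\left(w_{r}^{l}+R(w_{r}^{l})\right)$. By Lemma \ref{schur} and (i) we conclude that $p_{j}\succeq_{r}0$ and $g_{-1}\ge\beta_{1}(w_{r})g_{1}\ge\kappa g_{1}$.\medskip

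\emph{Claim 3. If $j\le k$, then $p_{j}P_{k}\in\Co$.}

Let $k\in I_{r}$, put $m:=n_{r+1}-k\ge0$, and let $g_{l}\ge0$ be the $w_{r}$-coefficients of $p_{j}$. Then
$$p_{j}P_{k}=\sum_{i\le j-m}g_{m+i}P_{n_{r+1}}w_{r}^{i}.$$
The terms with $i\le0$ belong to $\Co$ by Claim 1, since $n_{r+1}\in I_{r}$. If $2\le i\le j-m$, then $w_{r}^{i}\succeq_{r+1}0$ and $i\le n_{r+1}\le n_{r+2}-n_{r+1}$. So these terms belong to $\Co$ by Claim 1, since $n_{r+1}\in I_{r+1}$. If $r=0$, the same argument covers $i=1$, because $w_{0}\succeq_{1}0$. If $r\ge1$, we combine the terms with $i=\pm1$:
$$g_{m+1}w_{r}+g_{m-1}w_{r}^{-1}=g_{m+1}\left(w_{r}+\kappa w_{r}^{-1}\right)+\left(g_{m-1}-\kappa g_{m+1}\right)w_{r}^{-1}.$$
The last coefficient is nonnegative by Claim 2, while $P_{n_{r+1}}\left(w_{r}+\kappa w_{r}^{-1}\right)\in\Co$ by (iii) and Claim 1. This proves Claim 3.\medskip

Finally, let $j\le k$ and choose $r'\le r$ such that $j\in I_{r'}$ and $k\in I_{r}$. We have
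$$p_{j}p_{k}=p_{j}P_{k}+P_{j}R(P_{k})+R(P_{j})R(P_{k}).$$
The first summand is in $\Co$ by Claim 3, and the third one has negative degree. By (v), $R(P_{k})$ is a series in negative powers of $w_{r}$ with nonnegative coefficients. Applying (ii) repeatedly we get $R(P_{k})\succeq_{r'}0$, and so the second summand is in $\Co$ by Claim 1. Thus, the polynomial $p_{j}p_{k}$ belongs to $\Co$.
\end{proof}

\section{A shrinking sequence of coordinates}\label{s4}

Our coordinates depend on a small parameter $s>0$, and we put $\theta:=1-s$. Fractional powers are taken with the principal branch. We will use the binomial series $(1-y)^{3/2}=\sum_{i\ge0}\alpha_{i}y^{i}$. Here $\alpha_{0}=1$, $\alpha_{1}=-\frac32$ and $\alpha_{2}=\frac38$. Moreover, $\alpha_{i}>0$ for all $i\ge2$, and $i^{5/2}\alpha_{i}$ has a finite positive limit.

Since infinitely many coefficients have to be controlled at once, we first introduce a suitable class of error terms. Let $\Ho$ be the real algebra of functions $H(t,s)$ which are holomorphic on some neighborhood of $\C\times\{0\}$ in $\C^{2}$, are real for real arguments, and satisfy $\partial_{t}H(0,s)=0$. It contains $s$, $t^{2}$ and $t^{3}$. If $H\in\Ho$ and $H(t,0)=1$, then $1/H$, $\log H$ and the powers of $H$ belong to $\Ho$. If $H\in\Ho$ vanishes to order $m$ at $s=0$, then $s^{-m}H\in\Ho$.

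\begin{lemma}\label{coef}
For every $H\in\Ho$ there is $C>0$ such that for all sufficiently small $s>0$ we have $H\left(\sqrt{1-y},s\right)=\sum_{i\ge0}h_{i}y^{i}$, where $|h_{i}|\le C(1+i)^{-5/2}$ and $\sum_{i\ge0}h_{i}=H(0,s)$.
\end{lemma}
\begin{proof}
Separating the even and odd parts, and using $\partial_{t}H(0,s)=0$, write $H(t,s)=H_{0}(t^{2},s)+t^{3}H_{1}(t^{2},s)$. For small $s$ the functions $H_{0}(1-y,s)$ and $H_{1}(1-y,s)$ are holomorphic and uniformly bounded on the disc $|y|\le2$. Hence, their $i$-th Taylor coefficients are bounded by a constant multiple of $2^{-i}$. The convolution of such a sequence with $\left(\alpha_{i}\right)$ is bounded by a constant multiple of $(1+i)^{-5/2}$. The value of the sum is obtained by letting $y\uparrow1$.
\end{proof}

In formulas with a variable $z$ near infinity, $O(s^{m})$ will stand for a function $s^{m}H(t,s)$, where $H\in\Ho$ and $t=\sqrt{1-1/z}$. An \emph{admissible map} is a family of germs at infinity of the form
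$$F(z)=zH\left(\sqrt{1-1/z},s\right),\qquad\mbox{where } H\in\Ho\ \mbox{ and }\ H(t,0)=H(0,s)=1.$$
For small $s>0$ such a germ has degree one and a positive leading coefficient.

\begin{lemma}\label{group}
Admissible maps form a group under composition. If $F$ is admissible and $J\in\Ho$, then
$$J\left(\sqrt{1-1/F(z)},s\right)=J\left(\sqrt{1-1/z},s\right)+O(s).$$
In particular, $O(s^{m})$ has the same meaning for two variables related by an admissible map.
\end{lemma}
\begin{proof}
Let $F(z)=zH(t,s)$. Since $H-1$ is divisible by $t^{2}$, we have
$$1-\frac{1}{F(z)}=t^{2}M(t,s),\qquad\mbox{where } M:=\frac{1+(H-1)/t^{2}}{H}$$
is holomorphic near $\C\times\{0\}$, and $M(t,0)=M(1,s)=1$. Let $T:=t\sqrt{M}$. Then
\begin{equation}\label{lift}
T(t,0)=t,\qquad T(0,s)=0,\qquad T(1,s)=1,
\end{equation}
and $\sqrt{1-1/F(z)}=T(t,s)$ for $z$ near infinity. It follows from \eqref{lift} that $J\left(T(t,s),s\right)$ belongs to $\Ho$ and agrees with $J$ when $s=0$. This proves the displayed formula. If $J$ defines an admissible map, then its composition with $F$ is defined by $H\cdot J(T,s)$, and so it is admissible.

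As $\partial_{t}T(t,0)=1$, the implicit function theorem gives a unique holomorphic function $S$ near $\C\times\{0\}$ such that $T\left(S(t,s),s\right)=t$ and $S(t,0)=t$. By uniqueness $S$ is real for real arguments and satisfies \eqref{lift} in place of $T$. Therefore, $F^{-1}(z)=z/H\left(S(t,s),s\right)$ is admissible.
\end{proof}

We can now define the coordinates. Let $d_{0}:=3$ and $d_{r}:=0$, for $r\ge1$. Put
\begin{equation}\label{defi}
\begin{gathered}
z_{r}:=1+\theta^{-r}x,\qquad u_{r}:=z_{r}\left(1-s^{3}(1-d_{r}s)(1-1/z_{r})^{3/2}\right),\\
w_{0}:=u_{0},\qquad w_{r}:=u_{r}\left(\frac{u_{r}}{u_{r-1}}\right)^{s^{5}}\ \mbox{ for } r\ge1.
\end{gathered}
\end{equation}
Note that $z_{r}=\theta z_{r+1}+s$, and that $z\mapsto\theta z+s=z(1-st^{2})$ is admissible. By Lemma \ref{group}, any two of the variables $z_{r},u_{r},w_{r},z_{r+1},u_{r+1},w_{r+1}$ are related by an admissible map. These maps are the same for all $r\ge2$. Hence, only finitely many elements of $\Ho$ occur below, and all estimates are uniform in $r$.

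\begin{lemma}\label{expand}
Let $r\ge0$, let $w$ be either $w_{r}$ or $u_{r}$, and let $v:=w_{r+1}$. Put $E(y):=\left(d_{r}+\frac y2\right)(1-y)^{3/2}$. Then
\begin{align}
z_{r}/w_{r}&=1+s^{3}(1-y)^{3/2}+O(s^{4}),&&\mbox{where } y=1/w_{r};\label{ex1}\\
w/v&=\theta+sy+s^{4}E(y)+O(s^{5}),&&\mbox{where } y=1/v;\label{ex2}\\
w/v&=\frac{\theta}{1-sy}+s^{4}E(y)+O(s^{5}),&&\mbox{where } y=1/w.\label{ex3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{defi} we have $w_{r}=u_{r}\left(1+O(s^{5})\right)$. Hence, $z_{r}/w_{r}=1+s^{3}(1-1/z_{r})^{3/2}+O(s^{4})$, and \eqref{ex1} follows from Lemma \ref{group}.

Let $z:=z_{r+1}$ and $t:=\sqrt{1-1/z}$. Then $z_{r}=z(1-st^{2})$ and $1-1/z_{r}=\theta t^{2}/(1-st^{2})$, and so
\begin{align*}
v&=z-s^{3}zt^{3}+zO(s^{5}),\\
w&=\theta z+s-s^{3}(1-d_{r}s)\,\theta^{3/2}(1-st^{2})^{-1/2}zt^{3}+zO(s^{5}).
\end{align*}
Observe that
$$\theta-(1-d_{r}s)\,\theta^{3/2}(1-st^{2})^{-1/2}=s\left(d_{r}+\tfrac12(1-t^{2})\right)+O(s^{2}).$$
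Since $1-t^{2}=1/z$, it follows that
$$w-\theta v-s=z\left(s^{4}E(1/z)+O(s^{5})\right).$$
According to Lemma \ref{group}, $z$ can be replaced with $v$ or with $w$ on the right-hand side. The first choice gives \eqref{ex2}. The second gives $\theta v/w=1-sy-s^{4}E(y)+O(s^{5})$, where $y=1/w$, and taking reciprocals we get \eqref{ex3}.
\end{proof}

\begin{proposition}\label{verify}
Let $s>0$ be sufficiently small and such that $N:=s^{-5}$ is an integer. Let $n_{1}$ be a sufficiently large even number, and let $n_{r+1}:=(N+1)n_{r}$, for $r\ge1$. Then the coordinates \eqref{defi} satisfy the hypotheses of Proposition \ref{glue} with $\kappa:=s^{4}$. Moreover,
\begin{equation}\label{erase}
P_{n_{r+1}}=u_{r}^{n_{r+1}},\qquad\mbox{for every } r\ge0.
\end{equation}
\end{proposition}
\begin{proof}
For $r=0$ the equality \eqref{erase} holds by definition. For $r\ge1$ we have $w_{r}^{N}=u_{r}^{N+1}/u_{r-1}$, and so by induction $P_{n_{r+1}}=u_{r-1}^{n_{r}}w_{r}^{Nn_{r}}=u_{r}^{n_{r+1}}$. Below $c$ and $C$ denote positive constants which do not depend on $s$, $r$ and $i$.\medskip

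(i): As $x=\theta^{r}(z_{r}-1)$, for $i\ge1$ the number $\beta_{i}(w_{r})$ is the coefficient of $y^{i+1}$ in \eqref{ex1} divided by the constant term. By Lemma \ref{coef} the former is at least $s^{3}\alpha_{i+1}-Cs^{4}i^{-5/2}$, and the latter tends to $1$ as $s\to0$. Hence, for small $s$,
\begin{equation}\label{beta}
\beta_{i}(w_{r})\ge cs^{3}i^{-5/2},\qquad\mbox{for all } i\ge1,
\end{equation}
and in particular $\beta_{1}(w_{r})\ge s^{4}$.\medskip

Let $w$, $v$ and $E$ be as in Lemma \ref{expand}. For $i\ge3$ the coefficient of $y^{i}$ in $E$ is $d_{r}\alpha_{i}+\frac12\alpha_{i-1}\ge ci^{-5/2}$. Consider a series
$$Q(y)+ms^{4}E(y)+O(s^{5}),\qquad m\in\{1,2,3\},$$
where the coefficients of $y^{i}$ in $Q$ are nonnegative for $i\ge3$. By Lemma \ref{coef}, for small $s$ the coefficients of $y^{i}$ in the whole series are positive for all $i\ge3$. Every series in the next three paragraphs has this form, so we only have to inspect the coefficients of $1$, $y$ and $y^{2}$.\medskip

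(ii): In \eqref{ex3} these three coefficients are at least $\theta s^{2}-Cs^{4}>0$. Hence, $w/v\succeq_{w}0$, and so $v^{-1}\succeq_{w}0$.\medskip

(iii): Let $y=1/v$. The coefficients of $1$ and $y$ in \eqref{ex2} are positive, and the coefficient of $y^{2}$ is at least $s^{4}\left(\frac38d_{r}-\frac34\right)-Cs^{5}$. Since $d_{0}=3$, we get $w_{0}\succeq_{1}0$. For arbitrary $r$ we have
$$\frac{w+\kappa w^{-1}}{v}=\theta+sy+s^{4}y^{2}+s^{4}E(y)+O(s^{5}),$$
where the coefficient of $y^{2}$ is at least $\frac14s^{4}-Cs^{5}>0$.\medskip

(iv): Let $y=1/v$ and $m\in\{2,3\}$. It follows from \eqref{ex2} that
$$\left(1-\kappa y^{2}\right)(w/v)^{m}=(\theta+sy)^{m}-s^{4}y^{2}+ms^{4}E(y)+O(s^{5}),$$
and the first three coefficients are at least $\theta^{3}s^{2}-Cs^{4}>0$. Thus, $\left(1-\kappa v^{-2}\right)w^{m}\succeq_{v}0$, for $m=2,3$. In particular, $w^{2}\succeq_{v}0$, and multiplying by powers of $w^{2}$ we obtain $\left(1-\kappa v^{-2}\right)w^{m}\succeq_{v}0$, for all $m\ge2$. This applies both to $w=w_{r}$ and to $w=u_{r}$, and so (iv) follows from \eqref{erase}.\medskip

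(v): For $k\in I_{0}$ we have $P_{k}=w_{0}^{k}$, and Lemma \ref{schur} applies. Let $k\in I_{r+1}$, where $r\ge0$, and write $(u_{r}/v)^{2}=q(1/v)$. We have just seen that $q$ has nonnegative coefficients. They add up to $1$ by Lemma \ref{coef}, because $u_{r}$ is an admissible function of $v$. By \eqref{ex2}, $q(y)=(\theta+sy)^{2}+O(s^{4})$. Hence, $q_{i}\le Cs^{4}i^{-5/2}$, for $i\ge3$, and $\sum iq_{i}\le2s+Cs^{4}$. So for small $s$ the conditions \eqref{prob} hold with $K:=Cs^{4}$, and \eqref{beta} gives $\beta_{i}(v)\ge72Ki^{-5/2}$.

This is the last restriction on $s$. Having fixed $s$, take an even $n_{1}$ with $Kn_{1}\ge12$, and let $n:=\frac12n_{r+1}$. Then $Kn\ge6$ and $k\ge2n$, while \eqref{erase} gives $P_{k}=u_{r}^{2n}v^{k-2n}=v^{k}q(1/v)^{n}$. Proposition \ref{tail} now yields $R(P_{k})\succeq_{r+1}0$.
\end{proof}

\begin{remark}
Let us comment on the choice \eqref{defi}. With $w_{r}=z_{r}$ the basis \eqref{basis} would consist of products of linear factors. Its linearization coefficients are nonnegative; this is the mechanism by which Morris's approximate counters are merged (see \cite{CY}). However, each point $-\theta^{r}$ would be a zero of all but finitely many basis elements, and so it would define a character. The exponent $s^{5}$ makes each block cancel the factors left by the previous ones, which is expressed by \eqref{erase}. The cancellation creates coefficients of both signs, and the term with the exponent $\frac32$ is there to absorb them.
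\qed\end{remark}

\section{Algebras with a single character}

Fix $s\le\frac12$ and $\left(n_{r}\right)$ as in Proposition \ref{verify}, and let $\left(p_{l}\right)_{l\ge0}$ be the resulting polynomials \eqref{basis}.

\begin{lemma}\label{growth}
We have $p_{l}(0)>0$, for every $l\ge0$, and $\limsup\limits_{l\to\infty}\left|p_{l}(\lambda)/p_{l}(0)\right|^{1/l}=\infty$, for every $\lambda\in\C\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $l\in I_{r}$. Since $z_{r}$ is an admissible function of $w_{r}$, by Lemma \ref{coef} its $w_{r}$-coefficients are absolutely summable with sum $1$. So the $w_{r}$-coefficients of $x=\theta^{r}(z_{r}-1)$ are absolutely summable with sum $0$, and therefore those of $p_{l}$ add up to $p_{l}(0)$. By Proposition \ref{glue} they are nonnegative, and they do not all vanish. Thus, $p_{l}(0)>0$.\medskip

Let $U(z):=z\left(1-s^{3}(1-1/z)^{3/2}\right)$. This function is holomorphic for $|z|>1$, and $\frac12|z|\le|U(z)|\le2|z|$ for $|z|\ge2$. Let $F_{n}$ be the polynomial part of $U^{n}$. The integral
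$$\frac{1}{2\pi\mathrm{i}}\int_{|\xi|=2}\frac{U(\xi)^{n}}{\xi-z}\,d\xi$$
equals $F_{n}(z)$ if $|z|<2$, and $F_{n}(z)-U(z)^{n}$ if $|z|>2$. Consequently, $|F_{n}(1)|\le2\cdot4^{n}$, and $|F_{n}(z)|\ge\left(\frac12|z|\right)^{n}-2\cdot4^{n}$ for $|z|\ge3$.

If $r\ge1$ and $n=n_{r+1}$, then \eqref{erase} gives $p_{n}(x)=F_{n}(1+\theta^{-r}x)$. Let $\lambda\ne0$, so that $|1+\theta^{-r}\lambda|\to\infty$. For large $r$ we get
$$\frac{|p_{n}(\lambda)|}{p_{n}(0)}\ge\frac12\left(\frac{|1+\theta^{-r}\lambda|}{8}\right)^{n}-1,$$
which proves the second claim.
\end{proof}

We are ready to answer the question of Huijsmans.

\begin{theorem}\label{main}
There is a multiplication on $\ell_{1}$ which turns it, with the usual norm and order, into a commutative unital Banach lattice algebra such that $\sigma(a)=\left\{\sum_{l}a_{l}\right\}$, for every $a\in\ell_{1}$. In particular, every nonzero positive element of this algebra is invertible.
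\end{theorem}
\begin{proof}
Let $e_{l}:=p_{l}/p_{l}(0)$. By Propositions \ref{glue} and \ref{verify} and Lemma \ref{growth}, these polynomials satisfy \eqref{lin}, and so they define the algebras $A_{\rho}$, for $\rho\ge1$. By Lemma \ref{growth}, condition \eqref{char} forces $\lambda=0$. Hence, $\chi$ is the only character of $A_{\rho}$. In a commutative unital Banach algebra the spectrum of an element is the set of values of the characters on it, and so $\sigma(a)=\{\chi(a)\}$, for every $a\in A_{\rho}$.

If $a>0$, then $\chi(a)>0$ and $e_{0}-a/\chi(a)$ is quasinilpotent, so the Neumann series provides an inverse of $a$ in $A_{\rho}$. It remains to note that $A_{1}=\ell_{1}$ as a Banach lattice.
\end{proof}

Additivity of the norm is not essential for this phenomenon.

\begin{corollary}\label{lp}
Let $X$ be $c_{0}$ or $\ell_{p}$, where $1\le p\le\infty$. Then $X$ is lattice isomorphic to a commutative unital Banach lattice algebra in which every nonzero positive element is invertible.
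\end{corollary}
\begin{proof}
Let $\omega_{l}:=2^{l}(1+l)^{2}$, and let $B$ be the Banach lattice of sequences $a$ with $\left(\omega_{l}a_{l}\right)\in X$, normed by $\|a\|_{B}:=\left\|\left(\omega_{l}a_{l}\right)\right\|_{X}$. Then $B\subset A_{2}$ and $\|a\|_{(2)}\le2\|a\|_{B}$.

For $a,b\in B$ let $h_{m}:=\sum_{j+k=m}|a_{j}||b_{k}|$. Since $c_{jk}^{l}\le1$ in \eqref{lin}, their product in $A_{2}$ satisfies $\omega_{l}|(ab)_{l}|\le\sum_{m\ge l}2^{l-m}\omega_{m}h_{m}$. We also have $\omega_{j+k}\le2\left(2^{k}\omega_{j}+2^{j}\omega_{k}\right)$. Hence, Young's inequality for convolutions shows that $ab\in B$ and
\begin{equation}\label{young}
\|ab\|_{B}\le4\left(\|a\|_{B}\|b\|_{(2)}+\|a\|_{(2)}\|b\|_{B}\right)\le16\|a\|_{B}\|b\|_{B}.
\end{equation}
It follows that $\|a\|:=\sup\left\{\left\||a|b\right\|_{B},~ b\ge0,~\|b\|_{B}\le1\right\}$ is an equivalent lattice norm, which makes $B$ a unital Banach lattice algebra.

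If $a\in B$ and $\chi(a)=0$, then $a$ is quasinilpotent in $A_{2}$, by the proof of Theorem \ref{main}. As \eqref{young} gives $\|a^{2n}\|_{B}\le8\|a^{n}\|_{B}\|a^{n}\|_{(2)}$, it is also quasinilpotent in $B$. Therefore, every $a\in B$ with $\chi(a)\ne0$ is invertible in $B$.
\end{proof}

In any counterexample the inverses of the normalized positive elements have to be unbounded. This follows from the theorem of Gelfand \cite{Gel}, according to which an element $a$ of a unital Banach algebra with $\sigma(a)=\{1\}$ and $\sup_{n\in\mathbb{Z}}\|a^{n}\|<\infty$ is the identity.

\begin{proposition}\label{uniform}
Let $A$ be a unital Banach lattice algebra in which every $a>0$ is invertible. Then:
\begin{itemize}
\item[(i)] $\sigma(a)\subset(0,\infty)$, for every $a>0$.
\item[(ii)] If there is $C$ such that $\|a\|\|a^{-1}\|\le C$, for every $a>0$, then $A$ is one-dimensional.
\end{itemize}
\end{proposition}
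\begin{proof}
(i): If $\lambda\in\C\setminus(0,\infty)$, then $0$ lies in the convex hull of $\left\{\lambda^{n},~n\ge1\right\}$. So there is a nonzero polynomial $f$ with nonnegative coefficients and $f(0)=f(\lambda)=0$. The powers of $a$ are positive and invertible, hence $f(a)>0$. Thus, $f(a)$ is invertible, and so $\lambda\notin\sigma(a)$.\medskip

(ii): Let $a>0$ have spectral radius $1$. Then $\|a^{n}\|\ge1$, hence $\|a^{-n}\|\le C$, for every $n\in\N$. Together with (i) this gives $\sigma(a)=\{1\}$. Therefore, $\|a^{-n}\|\ge1$ and $\|a^{n}\|\le C$, and so $a$ is the identity by Gelfand's theorem. Since the positive cone spans $A$, the claim follows.
\end{proof}

In all our examples the radical is a hyperplane, which leaves the following case of the problem untouched.

\begin{question}
Is $\R$ the only semisimple unital Banach lattice algebra in which every nonzero positive element is invertible?
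\end{question}

\end{document}
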